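\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\av}[1]{\langle #1\rangle_n}

\title{Systems of Nonlinear Inequalities with Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B53; Secondary 45G15, 35R45, 58J05}
\keywords{Systems of inequalities; Riesz potentials; nonlocal positivity principle; Liouville theorems; volume growth}

\begin{document}

\begin{abstract}
We determine when the system $(-\Delta)^{\alpha_i/2}u_i\ge u_1^{p_{i1}}\cdots u_m^{p_{im}}$, $1\le i\le m$, has a positive solution in $\R^N$. The number of unknowns, the orders $\alpha_i\in(0,N)$ and the real exponents $p_{ij}$ are arbitrary, and systems of Choquard type are included. The answer is a finite list of linear inequalities, which decides every critical case. The same list is necessary on every complete Riemannian manifold with volume growth $O(R^N)$, and we find the exact logarithmic correction to this growth. The proof combines a logarithmic form of the nonlocal positivity principle with an entropy estimate for the heat flow.
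\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with positive solutions of the system
\begin{equation}\label{sys}
(-\Delta)^{\alpha_i/2}u_i\ge f_i:=u_1^{p_{i1}}\cdots u_m^{p_{im}},\qquad i=1,\dots,m,
\end{equation}
where $N>1$, $\alpha_i\in(0,N)$, and $P=(p_{ij})$ is an arbitrary real matrix. The system is posed in $\R^N$ or, more generally, on a complete connected Riemannian manifold $M$ such that
\begin{equation}\label{vol}
|B(o,R)|\le CR^N(\log R)^\kappa\qquad\text{for }R\ge2,
\end{equation}
for some $o\in M$ and $\kappa\ge0$. In \eqref{vol} the exponent $N$ need not be an integer or the dimension of $M$. The Riesz potential of a nonnegative function or measure $\omega$ is
$$
I_\alpha\omega=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{t\Delta}\omega\,dt .
$$
In $\R^N$ this is convolution with a constant multiple of $|x|^{\alpha-N}$.

We call $(u_1,\dots,u_m)$ a {\em positive solution} of \eqref{sys} if $0<u_i<\infty$ a.e. and
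\begin{equation}\label{def}
u_i=h_i+I_{\alpha_i}\omega_i,\qquad \omega_i\ge f_i\,dx,
\end{equation}
where $\omega_i$ is a Radon measure and $h_i\ge0$ is superharmonic. The solutions we construct have constant $h_i$. For $\alpha_i=2$, the Riesz decomposition shows that \eqref{def} is the usual distributional inequality. If all $p_{ij}\ge0$, then \eqref{sys} is solvable exactly when the integral system $u_i\ge I_{\alpha_i}f_i$ is, because $u_i$ can be replaced by $I_{\alpha_i}f_i$.

The Liouville problem for \eqref{sys} has been studied for one type of coupling at a time. A single inequality in $\R^N$ is solvable exactly when $p>N/(N-\alpha)$. For the Lane--Emden system of inequalities see Mitidieri \cite{Mi} and Serrin and Zou \cite{SZ}. Products of powers of two unknowns, higher order operators and more general second order operators are treated in \cite{BVP}, \cite{CDM} and \cite{AS} respectively. The Choquard inequality $u\ge I_\alpha((I_\beta u^p)u^q)$ becomes a system of the form \eqref{sys} once $I_\beta u^p$ is regarded as a second unknown. Its range of solvability was found by Moroz and Van Schaftingen \cite{MVS} for $\alpha=2$, and by Ghergu, Liu, Miyamoto and Moroz \cite{GLMM} for all $\alpha$. Particular systems of Choquard inequalities are considered in \cite{GKS,GMM}. The recent proofs of the Lane--Emden conjecture \cite{OAI,MW} concern equations, whose critical exponents are different.

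On manifolds, Grigor'yan and Sun \cite{GS} proved that $-\Delta u\ge u^p$, $p>1$, has no positive solution if \eqref{vol} holds with $N=\frac{2p}{p-1}$ and $\kappa=\frac1{p-1}$, and that both exponents are sharp. Second order systems with two unknowns are studied in \cite{XWS}, and integral volume conditions in \cite{GSV}.

To our knowledge, no criterion has been available for a general matrix $P$, even in $\R^N$ and even if all $\alpha_i=2$. Our aim is to give one, both in $\R^N$ and under \eqref{vol} alone. The starting point is the nonlocal positivity principle of \cite[Lemma 3.1]{GLMM}, which replaces Harnack inequalities by a test function and the arithmetic--geometric mean inequality. We use a version of it which is linear in $\log u$, so that the products in \eqref{sys} turn into linear forms.

For $\gamma\in\R^m$ put
$$
s_i(\gamma)=\sum_jp_{ij}\gamma_j-\gamma_i-\alpha_i,\qquad
\cP=\{\gamma:\ 0\le\gamma_i\le N-\alpha_i,\ s_i(\gamma)\ge0\ \text{ for all }i\}.
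$$
A vector $\gamma\in\cP$ is {\em admissible} if $s_i(\gamma)>0$ whenever $\gamma_i\in\{0,N-\alpha_i\}$.

\begin{theorem}\label{t1}
Let $N\ge2$ be an integer. The following are equivalent:
\begin{itemize}
\item[(i)] system \eqref{sys} has a positive solution in $\R^N$;
\item[(ii)] system \eqref{sys} has a positive solution on some complete manifold which satisfies \eqref{vol} with $\kappa=0$;
\item[(iii)] there is an admissible vector.
\end{itemize}
\end{theorem}

To describe the effect of $\kappa$, order $\R^2$ lexicographically. For $\gamma,\delta\in\R^m$ put
$$
\sigma_i=\Big(s_i(\gamma),\ \sum_jp_{ij}\delta_j-\delta_i\Big).
$$
The pair $(\gamma,\delta)$ is {\em admissible} if, for every $i$, we have $(0,0)\le(\gamma_i,\delta_i)\le(N-\alpha_i,\kappa)$ and
$$
\begin{cases}
\sigma_i\ge(0,0)&\text{in all cases},\\
\sigma_i\ge(0,1)&\text{if }\gamma_i\in\{0,N-\alpha_i\},\\
\sigma_i>(0,1)&\text{if }(\gamma_i,\delta_i)\in\{(0,0),(N-\alpha_i,\kappa)\}.
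\end{cases}
$$

\begin{theorem}\label{t2}
Let $N>1$ and $\kappa\ge0$. System \eqref{sys} has a positive solution on some complete manifold satisfying \eqref{vol} if and only if there is an admissible pair. In that case the manifold can be chosen to have nonnegative curvature.
\end{theorem}

Necessity in both theorems is Proposition \ref{pnec}, and sufficiency comes from the explicit solutions of Proposition \ref{pex}. We give two applications.

\begin{corollary}\label{c1}
Let $\alpha_i,\beta_i\in(0,N)$ and $p_i,q_i\ge0$, and let $i\mapsto i'$, $i\mapsto i''$ be any maps of $\{1,\dots,m\}$ into itself. The Choquard system
$$
u_i\ge I_{\alpha_i}\big((I_{\beta_i}u_{i'}^{p_i})\,u_{i''}^{q_i}\big)\quad\text{in }\R^N,\qquad i=1,\dots,m,
$$
has a positive, a.e.\ finite solution if and only if there are $\gamma_i\in[0,N-\alpha_i]$ such that
$$
p_i\gamma_{i'}>\beta_i,\qquad \min\{p_i\gamma_{i'},N\}+q_i\gamma_{i''}\ge\gamma_i+\alpha_i+\beta_i
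$$
for all $i$, the last inequality being strict if $\gamma_i\in\{0,N-\alpha_i\}$ or $p_i\gamma_{i'}=N$.
\end{corollary}

For $m=1$ and $p_1,q_1>0$ this is equivalent to \cite[Theorem 1.1]{GLMM}. For $m\ge2$ a critical line may belong to the region of existence. For instance, if $\alpha+\beta<N$ and $p_*=\frac{\alpha+\beta}{N-\alpha}$, then
$$
u\ge I_\alpha\big((I_\beta v^{p})u\big),\qquad v\ge I_\alpha\big((I_\beta u^{q})v\big)
$$
is solvable exactly when $p,q\ge p_*$ and $(p,q)\ne(p_*,p_*)$.

\begin{corollary}\label{c2}
Let $\alpha,\beta,p,q>0$ and $pq>1$. Put
$$
N_1=\frac{p(q\alpha+\beta)}{pq-1},\qquad N_2=\frac{q(p\beta+\alpha)}{pq-1},\qquad
\kappa_*=\frac1{pq-1}\cdot\begin{cases}1&\text{if }N_1\ne N_2,\\ 1+\max\{p,q\}&\text{if }N_1=N_2,\end{cases}
$$
and assume that $N:=\max\{N_1,N_2\}>1$. The system $(-\Delta)^{\alpha/2}u\ge v^p$, $(-\Delta)^{\beta/2}v\ge u^q$ has a positive solution on some complete manifold satisfying \eqref{vol} if and only if $\kappa>\kappa_*$.
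\end{corollary}

\begin{remark}
Admissible vectors are exactly the power decay rates of solutions in $\R^N$, see Proposition \ref{pdec}. On manifolds we treat the scale \eqref{vol} only and do not seek integral volume conditions. We recall that conditions of that finer kind have recently been obtained for second order Lane--Emden inequalities by Gu, Hao, Huang and Sun, by decomposing flows into paths. We claim no novelty for the case $\alpha=\beta=2$ of Corollary \ref{c2}.
\end{remark}

\section{Preliminaries}

In Sections 2--4 the manifold $M$ satisfies \eqref{vol}, and $r(x)=2+\operatorname{dist}(o,x)$. The positive constants $c,C$ may depend on the data and on the solution, but not on the indices $k,n$.

We use three standard facts, see \cite{G}. First, the heat kernel is symmetric, and $e^{t\Delta}1=1$ because the volume growth is polynomial. Second, $e^{t\Delta}h\le h$ for every superharmonic $h\ge0$. Third, the integrated maximum principle gives
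\begin{equation}\label{DG}
\|e^{\theta r}e^{t\Delta}g\|_{L^2}\le e^{\theta^2t}\|e^{\theta r}g\|_{L^2}\qquad(\theta,t\ge0).
\end{equation}
For integers $n>k\ge0$ define
$$
Q_n=4^{-n}\int_{4^n}^{2\cdot4^n}e^{t\Delta}dt,\qquad Q_{k,n}=Q_n\cdots Q_{k+1},\qquad
R_n=4^{-n}\int_{4^n}^{3\cdot4^n}e^{t\Delta}dt.
$$
The operators $Q_{k,n}$ have {\em symmetric Markov kernels}: they are nonnegative, symmetric, and have integral one in each variable.

\begin{lemma}\label{lQ}
Let $\alpha>0$ and $g\ge0$. Then $Q_{k,n}g\le R_ng$ and $\sum_{n\ge1}2^{\alpha n}R_ng\le CI_\alpha g$. If $u=h+I_\alpha\omega$ is as in \eqref{def}, then $R_nu\le Cu$.
\end{lemma}

\begin{proof}
The operator $Q_{k,n}$ is the mean of $e^{t\Delta}$ when $t$ is a sum of independent variables, uniformly distributed on $[4^j,2\cdot4^j]$, $k<j\le n$. This sum takes values in $[4^n,3\cdot4^n]$ and has density at most $4^{-n}$, which gives the first bound. The second holds because the intervals $[4^n,3\cdot4^n]$ are disjoint.

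For the third, $R_nh\le2h$, while $R_nI_\alpha\omega$ is obtained from $I_\alpha\omega$ by replacing the weight $t^{\alpha/2-1}$ with
$$
4^{-n}\int_{4^n}^{3\cdot4^n}(t-s)^{\alpha/2-1}\mathbf 1_{\{s<t\}}\,ds .
$$
This vanishes for $t\le4^n$. It is at most $\frac2\alpha4^{-n}t^{\alpha/2}\le\frac{12}\alpha t^{\alpha/2-1}$ for $t\le6\cdot4^n$. For larger $t$ we have $t/2\le t-s\le t$, so it is at most $4t^{\alpha/2-1}$.
\end{proof}

We also need a form of linear programming duality. Let $T=T_1\times\dots\times T_m$ be a product of closed, possibly unbounded intervals with nonempty interiors. Let $E\subset\{1,\dots,m\}$ and $\xi\in\R^m$, and put
$$
g_i(x)=\sum_jp_{ij}x_j-x_i-\xi_i,\qquad \cQ=\{x\in T:\ g_i(x)\ge0\text{ for }i\in E\}.
$$
A {\em multiplier} is a vector $\lambda\in[0,\infty)^m$ which vanishes outside $E$. We always associate with it the vector
$$
\mu=P^{\mathsf T}\lambda-\lambda,\qquad\text{so that}\qquad \sum_i\lambda_ig_i(x)=\mu\cdot x-\lambda\cdot\xi .
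$$

\begin{lemma}\label{lF}
{\rm(a)} If $\cQ=\emptyset$, some multiplier satisfies $\sup_T\mu\cdot x<\lambda\cdot\xi$.

{\rm(b)} If $\cQ\ne\emptyset$ and $x_j$ equals a fixed endpoint of $T_j$ throughout $\cQ$, some multiplier satisfies $\sup_T\mu\cdot x=\lambda\cdot\xi$ and $\mu_j\ne0$.

{\rm(c)} If $\cQ\ne\emptyset$ and for each $x\in\cQ$ there is $i\in E$ with $g_i(x)=0$ and $x_i\in\partial T_i$, some multiplier satisfies $\sup_T\mu\cdot x=\lambda\cdot\xi$ and $\lambda_j\mu_j\ne0$ for at least one $j$.
\end{lemma}

\begin{proof}
Part (a) is Farkas' lemma. Its affine form \cite[Chapter 7]{S} says that if an affine function $\psi$ is nonpositive on $\cQ\neq\emptyset$, then $\psi+\sum_i\lambda_ig_i\le0$ on $T$ for some multiplier $\lambda$.

For (b), let $e$ be the endpoint and take $\psi=|x_j-e|$, which is affine on $T$. We obtain
\begin{equation}\label{far}
\mu\cdot x-\lambda\cdot\xi\le-|x_j-e|\qquad\text{on }T.
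\end{equation}
The left side is nonnegative on $\cQ$, hence zero there. If $\mu_j=0$, moving the $j$-th coordinate of a point of $\cQ$ into the interior of $T_j$ contradicts \eqref{far}.

For (c), apply the hypothesis at a point of the relative interior of $\cQ$. An affine function which is nonnegative on $\cQ$ and vanishes at such a point vanishes on $\cQ$. So for some $j\in E$ and $e\in\partial T_j$ we have $g_j=0$ and $x_j=e$ throughout $\cQ$. Take $\psi=|x_j-e|+g_j$ and add $1$ to the resulting $\lambda_j$. Then \eqref{far} holds with $\lambda_j\ge1$, and we conclude as in (b).
\end{proof}

\section{Nonlocal positivity principle}

In \cite[Lemma 3.1]{GLMM} the inequality $u\ge I_\alpha(Vu)$ is tested with $\varphi^2/u$. The double integral is then symmetrised, so that the ratios $u(y)/u(x)$ and $u(x)/u(y)$ cancel in a geometric mean. We keep the test function, but take the geometric mean with respect to a probability measure on pairs $(x,y)$. This use of Jensen's inequality for positive kernels is in the spirit of Kingman \cite{K} and of Donsker and Varadhan \cite{DV}.

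For a probability density $\rho$ on $M$ write
$$
G_\rho(f)=\exp\int\rho\log f,\qquad H(\rho)=-\int\rho\log\rho .
$$

\begin{lemma}[Logarithmic positivity principle]\label{lP}
Let $K_k$ be symmetric Markov kernels, and let $u,g_k$ be positive, a.e.\ finite functions with $u\ge\sum_kK_kg_k$. Let $\rho$ be a probability density. Assume that the integrals defining $G$ and $H$ below converge absolutely. Then
\begin{equation}\label{fw}
G_\rho(u)\ge\sum_kG_{K_k\rho}(g_k).
\end{equation}
If $\nu_k$ are probability densities with $K_k\nu_k=\rho$, then also
\begin{equation}\label{bw}
e^{H(\rho)}G_\rho(u)\ge\sum_ke^{H(\nu_k)}G_{\nu_k}(g_k).
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\rho/u$ gives
$$
1\ge\sum_k\iint\rho(x)K_k(x,y)\frac{g_k(y)}{u(x)}\,dx\,dy .
$$
The probability density $\rho(x)K_k(x,y)$ has marginals $\rho$ and $K_k\rho$. By Jensen's inequality the $k$-th term is at least $G_{K_k\rho}(g_k)/G_\rho(u)$, which proves \eqref{fw}.

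The probability density $\pi_k(x,y)=K_k(x,y)\nu_k(y)$ has marginals $\rho$ and $\nu_k$. Hence the $k$-th term is also at least
$$
\iint_{\{\pi_k>0\}}\pi_k(x,y)\,\frac{\rho(x)g_k(y)}{u(x)\nu_k(y)}\,dx\,dy\ge\frac{e^{H(\nu_k)}G_{\nu_k}(g_k)}{e^{H(\rho)}G_\rho(u)},
$$
which proves \eqref{bw}.
\end{proof}

Now fix a positive solution of \eqref{sys}. Choose a bounded set of positive measure on which every $u_i$ lies between two positive constants, and let $\rho_0$ be its normalised indicator function. Put
$$
\rho_k=Q_k\rho_{k-1},\qquad H_k=H(\rho_k),\qquad a_k=2^{-k}\int r\rho_k,\qquad b_k=\int\rho_k\log_+\frac{2^k}{r}.
$$
The densities $\rho_k$ play the part of the uniform measures on the annuli $\{r\sim2^k\}$. For a sequence $x_k$ and $n\ge1$ write
$$
\av x=\frac1n\sum_{k=1}^nx_k,\qquad L_n=\frac1n\sum_{k=1}^n\log2^k=\frac{n+1}2\log2 .
$$

The next lemma is the only source of information on the geometry of $M$. The comparison of entropy with mean displacement goes back to Nash \cite{N}; see Barlow and Perkins \cite{BP} for its use under a volume bound alone. The point here is that no logarithm is lost on average.

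\begin{lemma}\label{lH}
For $n\ge1$ we have $|H_n|\le Cn$, $\av a\le C$ and
\begin{equation}\label{ent}
\av H\le NL_n+\kappa\log n-\tfrac N2\av b+C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{DG}, $e^r\rho_k\in L^2$. Hence $a_k<\infty$, by \eqref{vol} and the Cauchy--Schwarz inequality. Since $\rho_k\le\|\rho_0\|_\infty$, we have $H_k\ge-C$.

For $k\ge1$ let $\psi=2^{-k}r-\frac N2\log_+(2^k/r)$. The set $\{r\le2^j\}$ has volume at most $C2^{Nj}j^\kappa$, and summation over dyadic shells gives $\int e^{-\psi}\le C2^{Nk}k^\kappa$. By Jensen's inequality $H_k\le\int\psi\rho_k+\log\int e^{-\psi}$, so
\begin{equation}\label{gibbs}
H_k\le N\log2^k+\kappa\log k+a_k-\tfrac N2b_k+C .
\end{equation}
In particular $H_k$ is finite.

Let $\theta=2^{-k}$ and $\pi(x,y)=Q_k(x,y)\rho_{k-1}(y)$. The marginals of $\pi$ are $\rho_k$ and $\rho_{k-1}$. By \eqref{DG} and Jensen's inequality,
\begin{align*}
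e^2&\ge\int\sqrt{\rho_k}\,e^{\theta r}\,Q_k\big(e^{-\theta r}\sqrt{\rho_{k-1}}\big)
=\iint_{\{\pi>0\}}\pi(x,y)\,e^{\theta(r(x)-r(y))}\sqrt{\frac{\rho_k(x)}{\rho_{k-1}(y)}}\,dx\,dy\\
&\ge\exp\big(a_k-\tfrac12a_{k-1}-\tfrac12H_k+\tfrac12H_{k-1}\big).
\end{align*}
Take logarithms, sum over $1\le k\le n$, and use \eqref{gibbs} for $H_n$:
$$
a_n+\sum_{k=1}^na_k\le a_0+4n+H_n-H_0\le Cn+a_n .
$$
Thus $\av a\le C$ and $a_n\le Cn$. The other two claims now follow from \eqref{gibbs}.
\end{proof}

Define $\ell_i(k)=\int\rho_k\log u_i$ and $X_i(n)=\av{\ell_i}$, and put
$$
D_i=X_i-\sum_jp_{ij}X_j-\alpha_iL_n,\qquad Z_i^-=-X_i,\qquad Z_i^+=X_i+(N-\alpha_i)L_n+\kappa\log n .
$$
For a solution of size $|x|^{-\gamma_i}$ in $\R^N$, these three quantities are, to leading order, $s_i(\gamma)L_n$, $\gamma_iL_n$ and $(N-\alpha_i-\gamma_i)L_n$. The following proposition shows that they are bounded below for every solution. It also shows that $D_i$ and $Z_i^\pm$ cannot both stay small.

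\begin{proposition}\label{pkey}
For $n\ge1$ we have $|X_i(n)|\le Cn$ and $D_i(n)\ge-C$. Moreover, for every $\eta>0$ there are strictly increasing sequences $\zeta_i^\pm(n)$, $n\ge0$, such that for $n\ge1$
\begin{gather}
Z_i^-(n)\ge\zeta_i^-(n)-C,\qquad Z_i^+(n)\ge\zeta_i^+(n)+\tfrac N2\av b-C,\label{Z}\\
D_i(n)\ge-\log\big(\zeta_i^\pm(n)-\zeta_i^\pm(n-1)\big)-\eta\av b-C.\label{D}
\end{gather}
Here $C$ may depend on $\eta$. In particular $Z_i^\pm\ge-C$.
\end{proposition}

\begin{proof}
{\em Step 1: integrability.} Since $f_i\ge c\rho_0$, Lemma \ref{lQ} gives, for $n\ge1$,
$$
u_i\ge I_{\alpha_i}f_i\ge c\rho_n,\qquad \int u_i\rho_n=\int\rho_0\,Q_{0,n}u_i\le C .
$$
Hence $\log u_i\in L^1(\rho_n)$ and $-H_n-C\le\ell_i(n)\le C$. It follows that $\log f_i\in L^1(\rho_n)$, with
$$
\phi_i(n):=\int\rho_n\log f_i=\sum_jp_{ij}\ell_j(n).
$$
The sequences $\ell_i,\phi_i,H$ are therefore $O(n)$. Consequently, shifting the index by one changes their means $\av\cdot$ by a bounded amount.

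We now drop the index $i$ and put $F_k=2^{\alpha k}e^{\phi(k)}$. Then $D=\av\ell-\av{\log F}$.

\smallskip
{\em Step 2: large scales.} By Lemma \ref{lQ}, for $k\ge0$,
$$
u\ge c\sum_{n>k}Q_{k,n}(2^{\alpha n}f)\qquad\text{and}\qquad u\ge c\,Q_{k,n}u\quad(n>k).
$$
Apply \eqref{fw} to both inequalities, with $\rho=\rho_k$. This gives
$$
S_{k+1}\le Ce^{\ell(k)},\qquad\text{where}\quad S_k:=\sum_{n\ge k}F_n+\sup_{n\ge k}e^{\ell(n)} .
$$
In particular $F_{k+1}\le Ce^{\ell(k)}$, and averaging the logarithms yields $D\ge-C$.

Put $z_k^-=-\log S_{k+1}$. Then $z_k^-\le-\ell(k+1)$. Since $S_k-S_{k+1}\ge F_k$, we also have
$$
z_k^--z_{k-1}^-\ge F_k/S_k\ge cF_ke^{-\ell(k-1)}\qquad(k\ge1).
$$
Averaging over $1\le k\le n$, we find
\begin{equation}\label{minus}
Z^-\ge\av{z^-}-C,\qquad D\ge-\av{\log(z_k^--z_{k-1}^-)}-C .
\end{equation}

{\em Step 3: small scales.} For $k\ge0$ let $\chi_k=c_\eta\min\{2^{-k}r,\,2^k/r\}^\eta$, where $c_\eta>0$ is so small that $\sum_k\chi_k\le1$. By Lemma \ref{lQ},
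$$
u\ge c\,2^{\alpha n}R_nf\ge c\,2^{\alpha n}\sum_{k<n}Q_{k,n}(\chi_kf).
$$
Put $m_k=e^{H_k}G_{\rho_k}(\chi_kf)$ and $z_n^+=\log(m_0+\dots+m_n)$. Inequality \eqref{bw}, with $\rho=\rho_n$ and $\nu_k=\rho_k$, gives
$$
z_{n-1}^+\le\ell(n)+H_n-\alpha\log2^n+C\qquad(n\ge1).
$$
On the other hand,
$$
\log m_k\ge\phi(k)+H_k-\eta(a_k+b_k)-C,\qquad z_k^+-z_{k-1}^+\ge m_ke^{-z_k^+}.
$$
Combining the last three inequalities,
$$
-\log(z_k^+-z_{k-1}^+)\le\ell(k+1)-\log F_k+H_{k+1}-H_k+\eta(a_k+b_k)+C .
$$
Averaging and using Lemma \ref{lH}, we obtain
\begin{equation}\label{plus}
Z^+\ge\av{z^+}+\tfrac N2\av b-C,\qquad D\ge-\av{\log(z_k^+-z_{k-1}^+)}-\eta\av b-C .
\end{equation}

{\em Step 4: passing to means.} Let $z$ be either of the strictly increasing sequences $z^\pm$, and put $\zeta(n)=(z_0+\dots+z_n)/(n+1)$. Then $\zeta(n)\le\av z$ and
$$
\zeta(n)-\zeta(n-1)=\frac1{n(n+1)}\sum_{k=1}^nk(z_k-z_{k-1})>0 .
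$$
The arithmetic--geometric mean inequality and $n!\ge(n/e)^n$ give
$$
\av{\log(z_k-z_{k-1})}\le\log\big(\zeta(n)-\zeta(n-1)\big)+2 .
$$
Since $b_k\ge0$, \eqref{Z} and \eqref{D} follow from \eqref{minus} and \eqref{plus}.
\end{proof}

\section{Nonexistence}

The polyhedron $\cP$ is the set $\cQ$ of Lemma \ref{lF} for $T_i=[0,N-\alpha_i]$, $E=\{1,\dots,m\}$ and $\xi=\alpha:=(\alpha_1,\dots,\alpha_m)$. For a multiplier $\lambda$ write $\mu_j^\pm=\max\{\pm\mu_j,0\}$ and
$$
\Theta(\mu)=\max_{\gamma\in T}\mu\cdot\gamma=\sum_j(N-\alpha_j)\mu_j^+,\qquad\|\mu^+\|=\sum_j\mu_j^+ .
$$
We have $\sum_i\lambda_iD_i=-\mu\cdot X-(\lambda\cdot\alpha)L_n$. So the unknown quantities $X_j$ cancel in the identity
\begin{equation}\label{id}
\sum_j\big(\lambda_jD_j+\mu_j^+Z_j^++\mu_j^-Z_j^-\big)=\big(\Theta(\mu)-\lambda\cdot\alpha\big)L_n+\kappa\|\mu^+\|\log n .
\end{equation}
By Proposition \ref{pkey}, every term on the left is bounded below.

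\begin{proposition}\label{psub}
If $\cP=\emptyset$, then \eqref{sys} has no positive solution.
\end{proposition}

\begin{proof}
Lemma \ref{lF}(a) gives a multiplier with $\Theta(\mu)<\lambda\cdot\alpha$. The right side of \eqref{id} then tends to $-\infty$, which is impossible.
\end{proof}

Suppose next that $\cP\neq\emptyset$. Define the disjoint sets
$$
J^+=\{j:\ \gamma_j=N-\alpha_j\text{ throughout }\cP\},\qquad J^-=\{j:\ \gamma_j=0\text{ throughout }\cP\},
$$
and let $J=J^+\cup J^-$. If a multiplier satisfies $\Theta(\mu)=\lambda\cdot\alpha$, then every $\gamma\in\cP$ maximises $\mu\cdot\gamma$ over $T$. Therefore
\begin{equation}\label{slack}
\mu_j>0\ \Longrightarrow\ j\in J^+,\qquad\qquad \mu_j<0\ \Longrightarrow\ j\in J^- .
\end{equation}

\begin{proposition}\label{pcrit}
Let $\cP\ne\emptyset$, and let $\lambda$ be a multiplier with $\Theta(\mu)=\lambda\cdot\alpha$. Put $\Lambda=\sum_{j\in J}\lambda_j$. Assume that either $\kappa\|\mu^+\|<\Lambda$, or $\kappa\|\mu^+\|=\Lambda$ and $\lambda_j\mu_j\ne0$ for some $j$. Then \eqref{sys} has no positive solution.
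\end{proposition}

\begin{proof}
In both cases $\Lambda>0$, by \eqref{slack}. Hence $\Theta(\mu)=\lambda\cdot\alpha>0$, and so $\|\mu^+\|>0$. Suppose that a solution exists, and apply Proposition \ref{pkey} with $\eta=N\|\mu^+\|/(2\Lambda)$. For $j\in J^\pm$ write $Z_j=Z_j^\pm$ and $\zeta_j=\zeta_j^\pm$.

Fix $j\in J$. Lemma \ref{lF}(b) provides another multiplier $\lambda'$ with $\Theta(\mu')=\lambda'\cdot\alpha$ and $\mu_j'\ne0$. By \eqref{slack}, the term $|\mu_j'|Z_j$ appears in the identity \eqref{id} for $\lambda'$. Thus $Z_j\le C\log n$, and by \eqref{Z},
\begin{equation}\label{slow}
\zeta_j(n)\le C\log n\qquad(j\in J,\ n\ge2).
\end{equation}

Now use \eqref{id} for $\lambda$. Insert \eqref{Z} and \eqref{D} for $j\in J$, and $D_j\ge-C$ for $j\notin J$. The terms containing $\av b$ cancel by the choice of $\eta$, and we get
$$
\sum_{j\in J}\Big(|\mu_j|\zeta_j(n)-\lambda_j\log\big(\zeta_j(n)-\zeta_j(n-1)\big)\Big)\le\kappa\|\mu^+\|\log n+C .
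$$
Terms with $\lambda_j=0$ are bounded below and may be dropped. For $j\in J':=\{j\in J:\lambda_j>0\}$ put
$$
y_j(n)=\big(\zeta_j(n)-\zeta_j(n-1)\big)\,e^{-|\mu_j|\zeta_j(n)/\lambda_j}.
$$
Then
\begin{equation}\label{prod}
\prod_{j\in J'}y_j(n)^{\lambda_j/\Lambda}\ge c\,n^{-\kappa\|\mu^+\|/\Lambda}\qquad(n\ge1).
\end{equation}

If $\mu_j\ne0$, then $\sum_{n\ge1}y_j(n)\le\int_{\zeta_j(0)}^\infty e^{-|\mu_j|s/\lambda_j}ds<\infty$. If $\mu_j=0$, then $\sum_{n\le K}y_j(n)\le C\log K$ for $K\ge2$, by \eqref{slow}. Summing \eqref{prod} and applying H\"older's inequality, we conclude that
$$
\sum_{n=1}^Kn^{-\kappa\|\mu^+\|/\Lambda}\le C(\log K)^{1-\vartheta},\qquad\text{where}\quad\vartheta=\frac1\Lambda\sum_{j:\,\mu_j\ne0}\lambda_j\ge0 .
$$
In the first case of the hypothesis, the left side grows like a positive power of $K$. In the second it grows like $\log K$, while $\vartheta>0$. Either way we reach a contradiction as $K\to\infty$.
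\end{proof}

\begin{proposition}\label{pnec}
If \eqref{sys} has a positive solution on a complete manifold satisfying \eqref{vol}, then there is an admissible pair. If $\kappa=0$, there is an admissible vector.
\end{proposition}

\begin{proof}
By Proposition \ref{psub}, $\cP\ne\emptyset$. Suppose first that $\kappa=0$ and that no vector is admissible. Lemma \ref{lF}(c) gives a multiplier with $\Theta(\mu)=\lambda\cdot\alpha$ and $\lambda_j\mu_j\ne0$ for some $j$. This contradicts Proposition \ref{pcrit}.

Now let $\kappa\ge0$, and fix $\gamma$ in the relative interior of $\cP$. Then $\gamma_j\in\{0,N-\alpha_j\}$ exactly when $j\in J$. Consider Lemma \ref{lF} with the new data
$$
E=\{i:\ s_i(\gamma)=0\},\qquad \xi_i=\mathbf 1_J(i),\qquad
T_j=\begin{cases}(-\infty,\kappa]&\text{if }j\in J^+,\\ [0,\infty)&\text{if }j\in J^-,\\ \R&\text{otherwise}.\end{cases}
$$
With these data, $(\gamma,\delta)$ is admissible exactly when $\delta\in\cQ$ and $g_i(\delta)>0$ for all $i\in E$ with $\delta_i\in\partial T_i$.

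Suppose that there is no such $\delta$. Then part (a) or part (c) of the lemma gives $\lambda\ge0$, vanishing outside $E$, such that
$$
\sup_{\delta\in T}\mu\cdot\delta\le\sum_{j\in J}\lambda_j ,
$$
where either the inequality is strict or $\lambda_j\mu_j\ne0$ for some $j$. As the supremum is finite, $\mu_j>0$ only for $j\in J^+$, and $\mu_j<0$ only for $j\in J^-$. Hence the supremum equals $\kappa\|\mu^+\|$, and
$$
\Theta(\mu)=\mu\cdot\gamma=\lambda\cdot\alpha+\sum_i\lambda_is_i(\gamma)=\lambda\cdot\alpha .
$$
This again contradicts Proposition \ref{pcrit}.
\end{proof}

\section{Optimal decay and existence}

Write $v(s)=s^N(\log s)^\kappa$, and let $\asymp$ denote comparability up to positive constants. In the next two statements $M$ is a complete manifold with
\begin{equation}\label{model}
\operatorname{Ric}\ge0\qquad\text{and}\qquad|B(o,s)|\asymp v(s)\quad(s\ge2).
\end{equation}
The volume of $M$ is then doubling. By the estimate of Li and Yau \cite{LY}, the heat kernel is bounded above and below by expressions of the form $C|B(x,\sqrt t)|^{-1}\exp(-c\operatorname{dist}(x,y)^2/t)$.

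\begin{lemma}\label{lI}
Let $\alpha>0$, and let $F(s)=s^{-a}(\log s)^{-b}$ with $a,b\in\R$. Then
$$
I_\alpha(F\circ r)(x)\asymp\int_{r(x)}^\infty s^{\alpha-1}\Phi(s)\,ds,\qquad\text{where}\quad
\Phi(s)=\frac1{v(s)}\Big(1+\int_2^sF(\tau)v(\tau)\frac{d\tau}\tau\Big).
$$
\end{lemma}

\begin{proof}
Let $A(x,s)$ be the mean of $F\circ r$ over $B(x,s)$. The Li--Yau estimate and doubling give
$$
cA(x,\sqrt t)\le e^{t\Delta}(F\circ r)(x)\le C\sum_{j\ge0}e^{-c4^j}A(x,2^j\sqrt t).
$$
Hence $I_\alpha(F\circ r)(x)\asymp\int_0^\infty s^{\alpha-1}A(x,s)\,ds$.

Splitting balls into annuli of a large fixed ratio shows that $A(o,s)\asymp\Phi(s)$ for $s\ge2$. Also $\Phi\ge cF$, and $\Phi$ changes by a bounded factor on each interval $[s,2s]$. There are three ranges of $s$.
\begin{itemize}
\item If $s\ge2r(x)$, then $B(o,s/2)\subset B(x,s)\subset B(o,2s)$, so $A(x,s)\asymp\Phi(s)$.
\item If $r(x)/2\le s\le2r(x)$, doubling gives $A(x,s)\le CA(o,3r(x))\le C\Phi(r(x))$.
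\item If $s\le r(x)/2$, then $A(x,s)\le CF(r(x))\le C\Phi(r(x))$.
\end{itemize}
The last two ranges contribute at most $Cr(x)^\alpha\Phi(r(x))$, which is bounded by a constant times the contribution of the first.
\end{proof}

\begin{proposition}\label{pex}
Let $M$ satisfy \eqref{model}, and let $(\gamma,\delta)$ be an admissible pair. After the metric of $M$ is multiplied by a suitable constant, \eqref{sys} has a positive solution with
\begin{equation}\label{rate}
u_i\asymp r^{-\gamma_i}(\log r)^{-\delta_i}.
\end{equation}
\end{proposition}

\begin{proof}
By admissibility we can choose numbers $\theta_i$ with $\sigma_i\ge(0,\theta_i)$ as follows. If $0<\gamma_i<N-\alpha_i$, take $\theta_i=0$. If $(\gamma_i,\delta_i)$ equals $(0,0)$ or $(N-\alpha_i,\kappa)$, take $\theta_i>1$. In the remaining cases take $\theta_i=1$. Put
$$
F_i(s)=s^{-\gamma_i-\alpha_i}(\log s)^{-\delta_i-\theta_i},\qquad u_i=h_i+I_{\alpha_i}(F_i\circ r),
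$$
where $h_i=1$ if $(\gamma_i,\delta_i)=(0,0)$ and $h_i=0$ otherwise.

We check \eqref{rate} using Lemma \ref{lI}. If $\gamma_i<N-\alpha_i$, then $\Phi_i\asymp F_i$. This gives \eqref{rate} when $\gamma_i>0$, and also when $\gamma_i=0<\delta_i$, since then $\theta_i=1$. When $\gamma_i=\delta_i=0$, the potential is bounded and $u_i\asymp1$. If $\gamma_i=N-\alpha_i$, then $\Phi_i(s)\asymp s^{-N}(\log s)^{-\delta_i}$, both for $\delta_i<\kappa$, $\theta_i=1$ and for $\delta_i=\kappa$, $\theta_i>1$. So \eqref{rate} holds in all cases.

From \eqref{rate} and $\sigma_i\ge(0,\theta_i)$ we obtain $f_i\le C\,F_i\circ r$. Multiplying the metric by $\varepsilon^2$ multiplies the operator $I_{\alpha_i}$, acting on functions, by $\varepsilon^{\alpha_i}$. In the new metric, $u_i-h_i$ is therefore the potential of $\varepsilon^{-\alpha_i}F_i\circ r$. This function is at least $f_i$ when $\varepsilon$ is small.
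\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{pnec}. If $\gamma$ is an admissible vector, then $(\gamma,0)$ is an admissible pair for $\kappa=0$. Proposition \ref{pex} now gives (i), because a rescaled copy of $\R^N$ is isometric to $\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Propositions \ref{pnec} and \ref{pex}, it remains to exhibit a manifold of nonnegative curvature which satisfies \eqref{model}. Take an integer $d>N$. Since $0<\frac{N-1}{d-1}<1$, there is a smooth, concave, increasing function $\psi$ with $\psi(s)=s$ near $0$ and $\psi(s)^{d-1}\asymp s^{N-1}(\log s)^\kappa$ for large $s$. The metric $ds^2+\psi(s)^2g_{\mathbb S^{d-1}}$ on $\R^d$ is complete and has the required volume growth. Its sectional curvatures are nonnegative because $\psi''\le0$ and $0\le\psi'\le1$.
\end{proof}

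\begin{proposition}\label{pdec}
Let $M=\R^N$.

{\rm(a)} There is a positive solution with $u_i\asymp(1+|x|)^{-\gamma_i}$ for all $i$ if and only if $\gamma$ is admissible.

{\rm(b)} Suppose that \eqref{sys} is solvable, and fix $i$. The supremum of those $\theta$ for which some positive solution satisfies $u_i\le C(1+|x|)^{-\theta}$ equals $\max_{\gamma\in\cP}\gamma_i$.
\end{proposition}

\begin{proof}
In $\R^N$ we have $\rho_k\le C2^{-Nk}$, so $b_k\le C$. Since $|\int\rho_k\log r-\log2^k|\le a_k+b_k$, Lemma \ref{lH} gives $\av{\int\rho_k\log r}=L_n+O(1)$.

(a) Sufficiency is Proposition \ref{pex}. Conversely, for a solution with these rates $X_i=-\gamma_iL_n+O(1)$. The lower bounds for $D_i$ and $Z_i^\pm$ then give $\gamma\in\cP$. Suppose that $\gamma_i\in\{0,N-\alpha_i\}$ and $s_i(\gamma)=0$. Then $D_i$ and one of $Z_i^\pm$ are bounded. The corresponding sequence $\zeta_i^\pm$ is bounded by \eqref{Z}, yet by \eqref{D} its increments are bounded away from zero. This is impossible.

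(b) By Proposition \ref{pkey}, the sequence $-X(n)/L_n$ is bounded and its limit points lie in $\cP$. If $u_i\le C(1+|x|)^{-\theta}$, their $i$-th coordinates are at least $\theta$. So $\theta\le\max_\cP\gamma_i$. Conversely, an admissible vector $\gamma$ exists by Theorem \ref{t1}. For $\gamma'\in\cP$ and $0<\tau\le1$ the vector $\tau\gamma+(1-\tau)\gamma'$ is also admissible. Thus admissible vectors are dense in $\cP$, and (a) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The Choquard system is solvable exactly when the system
$$
u_i\ge I_{\alpha_i}(w_iu_{i''}^{q_i}),\qquad w_i\ge I_{\beta_i}u_{i'}^{p_i}
$$
is. Apply Theorem \ref{t1} to the latter. The condition for $w_i$ can be met only if $p_i\gamma_{i'}>\beta_i$. In that case it allows $w_i$ every exponent in $[0,\min\{p_i\gamma_{i'},N\}-\beta_i]$, except that the right endpoint is excluded when $p_i\gamma_{i'}=N$. Inserting these exponents in the condition for $u_i$ gives the claim.
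\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By symmetry we may assume that $N=N_1\ge N_2$. The equations $s_1=s_2=0$ have the unique solution $\gamma^0=(N_1-\alpha,N_2-\beta)$, whose entries are positive. Since $s_1+ps_2=(pq-1)(\gamma_1-\gamma_1^0)$, we have $\cP=\{\gamma^0\}$.

If $N_1>N_2$, the pair $(\gamma^0,\delta)$ is admissible exactly when
$$
\delta_1\le\kappa,\qquad p\delta_2-\delta_1\ge1\ \ (\text{strictly if }\delta_1=\kappa),\qquad q\delta_1-\delta_2\ge0 .
$$
These conditions can be met if and only if $(pq-1)\kappa>1$. If $N_1=N_2$, the last condition is replaced by $\delta_2\le\kappa$ and $q\delta_1-\delta_2\ge1$, strictly if $\delta_2=\kappa$. The conditions can then be met if and only if $(pq-1)\kappa>1+\max\{p,q\}$. It remains to apply Theorem \ref{t2}.
\end{proof}

\end{document}
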